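\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}
\title{All stable static structures of the strained Lennard-Jones chain with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a strained chain of $N$ atoms in which every pair of atoms interacts through the Lennard-Jones potential, and find all local minima of its energy for every $N\ge6$ and every positive strain. There is one branch of minima without long bonds and, for each bond, exactly one branch of bi-structures in which this bond is long. Each bi-structure is born in a hard bifurcation and is stable at all larger strains. The chain therefore never has more than $N$ local minima, and this number is attained. In the ground state only an end bond can be long. For long chains and strains below a fixed threshold, the classification is also proved for a class of pair potentials that includes Mie and Morse potentials. This gives a rigorous form of the universality hypothesis of Chechin and Lapina.
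\end{abstract}

\section{Introduction}\label{S1}

A stretched atomic chain can distribute its elongation over all bonds or concentrate it in a few of them. Its energy therefore has several local minima. A numerical descent finds the minimum selected by the initial approximation, but it cannot show that no others exist. Below we obtain the complete list for the Lennard-Jones (L-J) chain without any cutoff of the interactions.

\subsection{Bi-structures in the chains with nearest-neighbor interactions}

Chechin and Lapina~\cite{CL} studied equilibria with one or two long bonds in the middle of a strained chain, which they call {\it bi-structures} (see also~\cite{CL0}). For nearest-neighbor L-J interactions they reduced the problem to one force equation, and found from its graphical and numerical solution that bi-structures appear in hard bifurcations. They argued heuristically that this behavior is universal, supported the hypothesis by density functional theory (DFT) calculations for carbon and boron, and raised the question of other equilibrium states.

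For nearest-neighbor chains, states with one broken bond and their stability were studied earlier in~\cite{Crist,Still,Trus,BDG}. Rodrigues, Kevrekidis and Dobson~\cite{RKD} related the change of stability to the turning point of the branch and computed states with up to five breaks. They conjectured that $k$ breaks give $k-1$ or $k$ unstable modes, and named interactions beyond nearest neighbors as a problem for future work. In a nearest-neighbor chain all bonds carry the same force, so only two bond lengths can occur. This simplification is lost when further neighbors interact.

\subsection{Static properties of the chains with long-range interactions}

Ground states of free and weakly compressed chains with all pair interactions were studied in~\cite{GR,JKST}. We use the observation, explicit in~\cite{JKST}, that the Hessian is diagonally dominant with negative off-diagonal entries when all bonds are short. For stretched chains with a finite interaction range, global minima are described as $N\to\infty$ by $\Gamma$-convergence~\cite{BC,SSZ,SS}. For second-neighbor models this includes the location of the fracture~\cite{BC,SSZ}. Bifurcations of softening chains of two to four masses with second-neighbor springs are treated in~\cite{LFC}.

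The closest work to ours is that of Ortner and S\"uli~\cite{OS}. For long-range potentials of L-J type they proved existence, local uniqueness and stability of elastic and singly fractured solutions, and showed that more than one fracture is unstable. These existence results are local. We know of no earlier result that lists all minima of a finite long-range chain at every strain, or shows that each fractured branch changes its stability only once.

\subsection{Our approach for finding all stable structures}

We first use the tension as a parameter. The energy is convex in the short bonds and concave in the long ones, so each pattern of long bonds gives exactly one equilibrium. A sign argument then shows that a branch with one sufficiently long bond has only one turning point.

This description fails near the maximal tension, where the stiffness of a bond is comparable with the long-range coupling. There we use the fact that an end bond is bridged by fewer pairs of atoms than an inner bond. As a result, only the two end bonds can become soft, and this can be controlled uniformly in $N$.

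\subsection{The plan of the paper}

Section~\ref{S2} contains the model, the main theorem and basic estimates. The force equations are solved in Sec.~\ref{S3}. Bi-structures with one long bond are treated in Sec.~\ref{S4}, and the structure without long bonds in Sec.~\ref{S5}. In Sec.~\ref{S6} we finish the proof of the main theorem and compare the energies of the minima. Several long bonds are considered in Sec.~\ref{S7}, and other potentials in Sec.~\ref{S8}. Section~\ref{S9} contains concluding remarks.

\section{Mathematical model, the main result and some estimates}\label{S2}

\subsection{The energy and the force equations}

Consider $N\ge6$ atoms ordered on a line, with $n=N-1$ bond lengths $r=(r_1,\dots,r_n)$. Bonds $2,\dots,n-1$ are called {\it inner} bonds. By a choice of units, any potential $A/r^{12}-B/r^6$ with $A,B>0$ becomes
\[
\varphi(r)=\frac1{12r^{12}}-\frac1{6r^6},\qquad g(r)=\varphi'(r)=r^{-7}-r^{-13}.
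\]
A pair of atoms corresponds to a block $I$ of consecutive bonds. For any vector $u$ we write $u_I=\sum_{i\in I}u_i$. The energy is
\[
E(r)=\sum_I\varphi(r_I).
\]
A prime on a sum restricts it to blocks with $|I|\ge2$. We denote the coordinate vectors by $e_i$, the vector of ones by $\one$, and the Euclidean norm by $\|\cdot\|$.

The end atoms are held at the distance $L=\sum r_i$. An {\it equilibrium} is a solution of the force equations
\begin{equation}\label{force}
\partial_iE=g(r_i)+h_i=\sigma,\qquad h_i=\psum_{I\ni i}g(r_I),\qquad i=1,\dots,n,
\end{equation}
where the Lagrange multiplier $\sigma$ is the tension. The Hessian of $E$ is
\[
H=\operatorname{diag}\big(g'(r_i)\big)-K,\qquad K[u,u]=-\psum_I g'(r_I)\,u_I^2 .
\]
Let $V=\{u:\sum u_i=0\}$. An equilibrium is {\it stable} if $H$ is positive definite on $V$, {\it semistable} if $H\ge0$ on $V$, and {\it unstable} otherwise. It is {\it marginal} if it is semistable but not stable. Its {\it index} is the number of negative directions of $H$ on $V$. At fixed $L$, every stable equilibrium is a local minimum of $E$, and every local minimum is semistable.

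\subsection{The main result}

The zeros of $g'$ and $g''$ are, respectively,
\[
b=(13/7)^{1/6}\approx1.10868,\qquad c=(13/4)^{1/6}\approx1.21707 .
\]
A bond is {\it long} if $r_i\ge b$, and {\it short} otherwise. We show in Sec.~\ref{S3} that there is exactly one equilibrium $r^0$ with $\sigma=0$. If $L_0$ is its length, the strain is $\eta=(L-L_0)/L_0$.

\begin{theorem}\label{main}
For every $N\ge6$ there are critical strains $\eta_1,\dots,\eta_n$ and $\eta_*$, with $0<\eta_j<\eta_*$, such that the local minima of $E$ at a strain $\eta>0$ are exactly the following.
\begin{enumerate}
\item If $\eta<\eta_*$, one structure without long bonds. It is symmetric under the inversion of the chain.
\item For each $j$ with $\eta>\eta_j$, one bi-structure whose only long bond is $r_j$. In it, $r_j>c$ and all other bonds are shorter than $1.055$.
\end{enumerate}
All these minima are stable. The $j$-th bi-structure is born at $\eta=\eta_j$, together with a saddle, in a nondegenerate fold. The number of local minima is at most $N$, with equality exactly for $\max_j\eta_j<\eta<\eta_*$. Moreover, $7.9\,\%<\eta_*<10.4\,\%$, and $\max_j\eta_j\to0$ as $N\to\infty$.
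\end{theorem}

\subsection{Estimates of the long-range terms}

On $(0,c)$ we have $g''<0$, $g'''>0$ and $g''''<0$. For $r\ge1.9$,
\[
0<g<r^{-7},\qquad 0<-g'<7r^{-8},\qquad 0<g''<56r^{-9},\qquad g'''<0 .
\]
The values of $g$ and its derivatives that we need are collected in Table~\ref{t1}. We also use $\theta=\zeta(6)-1\approx0.017343$ and $\zeta(7)-1\approx0.008349$.

\begin{table}[ht]\centering
\caption{Values of $g(r)=r^{-7}-r^{-13}$ and its derivatives, rounded to the last digit shown.}\label{t1}
\begin{tabular}{ccccc}
\hline
$r$ & $g$ & $g'$ & $g''$ & $g'''$\\
\hline
1.04 & 0.15934 & 2.3923 & & \\
1.055 & 0.18888 & & & \\
1.073 & 0.21053 & 0.8640 & & \\
1.079 & 0.21513 & 0.6738 & $-29.93$ & 573.1\\
1.094 & 0.22218 & 0.2841 & & \\
1.104 & & 0.0816 & & \\
$b$ & 0.22416 & 0 & $-16.60$ & \\
1.12 & & & $-13.06$ & \\
1.125 & 0.22218 & $-0.2290$ & & \\
$c$ & 0.17503 & $-0.6232$ & 0 & \\
2.234 & 0.003572 & & & \\
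2.33 & 0.002666 & & & \\
\hline
\end{tabular}
\end{table}

Each bond belongs to at most $k$ blocks of $k$ bonds, and $g(r)<r^{-7}$ for all $r$. The force equation for the shortest bond $m$ of an equilibrium therefore gives
\begin{equation}\label{Gamma}
\sigma\le\Gamma(m)=\zeta(6)m^{-7}-m^{-13}.
\end{equation}
The function $\Gamma$ increases on $(0,1.1]$, and $\Gamma(0.997)<0$, $\Gamma(1.04)<0.173$, $\Gamma(1.079)<0.2254$. Hence
\begin{equation}\label{low}
\min_i r_i>\begin{cases}0.997&\text{if }\sigma\ge0,\\ 1.04&\text{if }\sigma\ge0.173,\\ 1.079&\text{if }\sigma\ge0.2254.\end{cases}
\end{equation}

Now take any configuration whose bonds are all at least $m\ge0.997$. Then $K$ is positive semidefinite and has positive entries, and $h_i$ decreases when any bond is lengthened. Counting blocks in the same way, we get
\begin{equation}\label{sums}
0<h_i\le\frac{\theta}{m^7},\qquad \sum_jK_{ij}\le\frac{7\theta}{m^8},\qquad \psum_{I\ni i}|I|^2g''(r_I)\le\frac{56\,\theta}{m^9}.
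\end{equation}
The second estimate also bounds the operator norm of $K$. The three right-hand sides are smaller than
\begin{equation}\label{num}
0.018,\ 0.125,\ 1\quad\text{for }m=0.997;\qquad 0.011,\ 0.067,\ 0.49\quad\text{for }m=1.079 .
\end{equation}
For $m=1.04$ the first of them is smaller than $0.0132$. Finally,
\begin{equation}\label{tail}
\partial_iE\le\sum_{p\ge0}(p+1)(r_i+0.997p)^{-7},
\end{equation}
and the right-hand side, which does not depend on $N$, tends to zero as $r_i\to\infty$.

The next fact is known~\cite{OS}.

\begin{lemma}\label{onelong}
A semistable equilibrium with $\sigma\ge0$ has at most one long bond.
\end{lemma}

\begin{proof}
Let bonds $i\ne j$ be long and let $u=e_i-e_j$. Some block of two bonds contains exactly one of them, so $K[u,u]>0$. Thus $H[u,u]<g'(r_i)+g'(r_j)\le0$.
\end{proof}

\section{Solutions of the force equations at a given tension}\label{S3}

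Put $\sigma_0=0.222$. For $S\subset\{1,\dots,n\}$, let $B_S$ be the convex set
\[
0.997\le r_i\le1.094\quad(i\notin S),\qquad r_i\ge1.125\quad(i\in S).
\]
On $B_S$, the block of $H$ with indices in $S$ is negative definite. The block $A$ with indices outside $S$ has negative off-diagonal entries, and its row sums are at least
\[
\mu=0.284-0.125=0.159 .
\]
By diagonal dominance,
\begin{equation}\label{M}
A\text{ is positive definite},\qquad (A^{-1})_{ij}\ge0,\qquad 0<A^{-1}\one\le\one/\mu .
\end{equation}
Here and below, inequalities between vectors are componentwise.

\begin{theorem}\label{enum}
For $0<\sigma\le\sigma_0$ the chain has exactly $2^{N-1}$ equilibria, one equilibrium $r^S(\sigma)\in B_S$ for each set $S$ of long bonds. For $\sigma=0$ it has only one, $r^0=r^\emptyset(0)$. These equilibria depend smoothly on $\sigma$. Let $L_S(\sigma)$ be the length of $r^S(\sigma)$. The index is $|S|$ if $L_S'>0$ and $|S|-1$ if $L_S'\le0$, and $H$ is degenerate on $V$ exactly when $L_S'=0$.
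\end{theorem}

\begin{proof}
For $0\le\sigma\le\sigma_0$ we have $r_i>0.997$ and $g(r_i)<\sigma$, while $g>\sigma_0$ on $[1.094,1.125]$. So every equilibrium lies in some $B_S$. If $\sigma=0$, then all $r_i<1$ and $S=\emptyset$.

{\it Existence.} Cut $B_S$ off by the conditions $r_i\le M$, with $M$ large. By \eqref{sums} and \eqref{tail}, the function $\partial_iE-\sigma$ is negative on the faces $r_i=0.997$ and $r_i=M$. It is positive on the faces $r_i=1.094$ and $r_i=1.125$. The Poincar\'e--Miranda theorem~\cite{Kulpa} states that a continuous map of a box into $\mathbb R^n$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two $i$-th faces. This gives an equilibrium in $B_S$.

{\it Uniqueness.} The difference $w$ of two equilibria in $B_S$ with the same $\sigma$ satisfies $\bar Hw=0$, where $\bar H$ is the average of $H$ over the segment joining them. Write $w=w'+w''$, with $w'$ supported outside $S$ and $w''$ in $S$. Then
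\[
0=\bar H[w,w'-w'']=\bar H[w',w']-\bar H[w'',w''],
\]
and the signs of the two blocks force $w=0$. The same signs show that $H$ is invertible, with exactly $|S|$ negative eigenvalues. Smoothness follows from the implicit function theorem.

{\it Index.} This step is the standard relation between folds and constrained stability~\cite{Madd}. The vector $v=dr^S/d\sigma$ satisfies $Hv=\one$. It is therefore $H$-orthogonal to $V$, and $H[v,v]=L_S'$. If $L_S'\ne0$, the claim follows from the splitting $\mathbb R^n=V\oplus\mathbb Rv$. If $L_S'=0$, then $v$ is a null vector of $H$ on $V$. The index is at least $|S|-1$, since $V$ has codimension one. A negative subspace of $V$ of dimension $|S|$ would have a positive definite $H$-orthogonal complement containing $v$, which is impossible.
\end{proof}

Note that $0.997n<L_0<n$. We next check that positive strain is equivalent to positive tension.

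\begin{lemma}\label{comp}
If $0\le\tau\le\sigma_0$, every equilibrium with tension $\sigma\ge\tau$ satisfies $r\ge r^\emptyset(\tau)$. An equilibrium has $L>L_0$ if and only if $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\rho=r^\emptyset(\tau)$ and $\tilde r=\min(r,\rho)\in B_\emptyset$. If $\tilde r_i<\rho_i$, then $\tilde r_i=r_i$, and $\partial_iE(\tilde r)\ge\partial_iE(r)\ge\tau$ by the monotonicity of $h_i$. Hence
\[
\big(\nabla E(\tilde r)-\nabla E(\rho)\big)\cdot(\tilde r-\rho)\le0 .
\]
Since $E$ is strictly convex on $B_\emptyset$, we get $\tilde r=\rho$. In particular, $\sigma>0$ implies $L>L_0$.

Now let $\sigma\le0$, and let $m$ be the shortest bond. Suppose first that $m\ge b/2$. Then $h_i$ is still positive and decreasing in each bond, so all $r_i<1$. The same argument with $\tilde r=\max(r,r^0)$ gives $r\le r^0$.

If $m<b/2$, then $\sigma<-\frac12m^{-13}$ by \eqref{Gamma}. A bond $r_i\ge0.997>1.5\,m$ would give
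\[
\sigma\ge-m^{-13}\sum_{k\ge1}k\,(k+\tfrac12)^{-13}>-0.01\,m^{-13}.
\]
So all bonds are shorter than $0.997$, and $L<L_0$.
\end{proof}

\section{Birth of the bi-structures with one long bond}\label{S4}

We begin with a range of bond lengths that cannot occur in a minimum.

\begin{lemma}\label{gap}
A semistable equilibrium with $\sigma\ge0$ has no bond in $[1.125,c]$.
\end{lemma}

\begin{proof}
Suppose that $x=r_j$ lies in this interval. The other bonds are short by Lemma~\ref{onelong}. Since $\sigma>g(c)>0.173$, all bonds exceed $1.04$, and so $h_i<0.0132$. Since $b+c<2.33$, we have $h_j>g(2.33)>0.0026$. By \eqref{force},
\begin{equation}\label{shift}
g(r_i)>g(x)-0.0106\qquad(i\ne j).
\end{equation}
Let $s(\tau)<b<\ell(\tau)$ be the two roots of $g=\tau$. Put $P(\tau)=g'(s(\tau))^2$ and $Q(\tau)=g'(\ell(\tau))^2$. Then
\[
P''=\frac{2g'''(s)}{g'(s)}>0,\qquad Q''=\frac{2g'''(\ell)}{g'(\ell)}<0\quad\text{for }\ell\le c .
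\]
Thus $16Q(\tau)-P(\tau-0.0106)$ is concave on $[g(c),g(1.125)]$. It is positive at both ends, because
\begin{align*}
g(c)-0.0106&>g(1.04), & g'(1.04)&<4|g'(c)|,\\
g(1.125)-0.0106&>g(1.073), & g'(1.073)&<4|g'(1.125)| .
\end{align*}
It is therefore positive at $\tau=g(x)$. Since $g'$ decreases on $(0,b)$, \eqref{shift} gives $g'(r_i)<4|g'(x)|$ for all $i\ne j$.

As $n\ge5$, we can choose a set $J$ of four short bonds. For $u=4e_j-\sum_{i\in J}e_i\in V$,
\[
H[u,u]\le16g'(x)+\sum_{i\in J}g'(r_i)<0,
\]
which contradicts semistability.
\end{proof}

\begin{lemma}\label{fold}
For each $j$ there is $\sigma_j\in(0,\sigma_0)$ such that the semistable equilibria with $\sigma>0$ and $r_j\ge c$ are exactly $r^{\{j\}}(\sigma)$, $0<\sigma\le\sigma_j$. They have $r_j>c$, and they are stable for $\sigma<\sigma_j$. On $(0,\sigma_j]$ the length decreases strictly from $\infty$ to a value $\Lambda_j>L_0$, and
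\[
L_{\{j\}}'(\sigma_j)=0,\qquad L_{\{j\}}''(\sigma_j)>0 .
\]
\end{lemma}

\begin{proof}
If $r_j\ge c$, then $\sigma<g(c)+0.018<\sigma_0$. By Lemma~\ref{onelong} and Theorem~\ref{enum}, we only have to study the branch $r^{\{j\}}(\sigma)$. Write $\ell=r_j$ and $L=L_{\{j\}}$.

{\it Step 1. The long bond decreases with the tension.} Let $A$ be the block of the short bonds. Put $\gamma_i=K_{ij}$ for $i\ne j$, and $\beta=|g'(\ell)|+K_{jj}$. The solution $v=dr/d\sigma$ of $Hv=\one$ is
\begin{equation}\label{v}
v_j=-\frac{1+\gamma\cdot A^{-1}\one}{\beta+\gamma\cdot A^{-1}\gamma},\qquad (v_i)_{i\ne j}=A^{-1}(\one+v_j\gamma).
\end{equation}
By \eqref{M}, $v_j<0$. As $\sigma\to0$ we have $\ell\to\infty$, because $g(\ell)<\sigma$. At $\sigma_0$ we have $\ell<c$. So there is a unique $\sigma^c$ with $\ell=c$, and $\ell\ge c$ exactly for $\sigma\le\sigma^c$.

{\it Step 2. For $\sigma\le\sigma^c$, the short bonds increase with the tension.} At most $p+1$ blocks of $p+1$ bonds contain $j$. Each contributes to $p$ of the numbers $\gamma_i$, and its squared length is at least $(\ell+0.997p)^2\ge3.988\,\ell p$. Hence
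\[
\bar\gamma=\sum_{i\ne j}\gamma_i\le\frac{7\,(\zeta(2)+\zeta(3))}{(3.988\,\ell)^4}<0.08\,\ell^{-4}.
\]
For $\ell\ge c$ we have $|g'(\ell)|\ge3\ell^{-8}$, so
\begin{equation}\label{small}
\bar\gamma^2/\mu<|g'(\ell)| .
\end{equation}
Since $\gamma_i\le K_{jj}$, it follows from \eqref{M}, \eqref{v} and \eqref{small} that
\[
\gamma_i|v_j|\le\frac{\gamma_i+\bar\gamma^2/\mu}{\beta}<1 .
\]
Thus $\one+v_j\gamma>0$, and $v_i>0$ for all $i\ne j$.

{\it Step 3. Every critical point of $L$ in $(0,\sigma^c]$ is a nondegenerate minimum.} Differentiating $Hv=\one$ and multiplying by $v$, we obtain
\[
L''=-\sum_Ig''(r_I)\,v_I^3 .
\]
Suppose that $L'=\sum v_i=0$. If $I$ contains $j$, then $v_I=-\sum_{i\notin I}v_i\le0$ by Step~2, and $g''(r_I)\ge0$ because $r_I\ge c$. All these blocks make nonnegative contributions to $L''$. For the other blocks, $v_I^3\le|I|^2\sum_{i\in I}v_i^3$. Using \eqref{sums}, \eqref{num} and $-g''(r_i)>16.5$ for short bonds, we find
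\[
L''\ge(16.5-1)\sum_{i\ne j}v_i^3>0 .
\]

{\it Step 4.} By Step~3, $L$ has at most one critical point in $(0,\sigma^c]$. At $\sigma^c$ the equilibrium is unstable by Lemma~\ref{gap}, so $L'(\sigma^c)>0$ by Theorem~\ref{enum}. Also $L\to\infty$ as $\sigma\to0$. Hence there is exactly one critical point $\sigma_j$, with $L'<0$ on $(0,\sigma_j)$ and $L'>0$ on $(\sigma_j,\sigma^c]$. Theorem~\ref{enum} gives the stability statements, and Lemma~\ref{comp} gives $\Lambda_j>L_0$.
\end{proof}

We define $\eta_j=\Lambda_j/L_0-1$.

\section{The structure without long bonds and the loss of its stability}\label{S5}

By Lemmas~\ref{gap} and~\ref{fold}, it remains to describe the set $\mathcal U$ of semistable equilibria with $\sigma\ge0$ in which all bonds are shorter than $1.125$. Here the tension may exceed $\sigma_0$, so Theorem~\ref{enum} does not suffice.

\subsection{Only the end bonds can become soft}

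\begin{lemma}\label{inner}
Let $r\in\mathcal U$. Then all inner bonds are shorter than $1.094$. If some bond is at least $1.094$, then all bonds exceed $1.079$.
\end{lemma}

\begin{proof}
We may assume that some bond lies in $[1.094,1.125]$, where $g>0.22217$. By Lemma~\ref{onelong}, two adjacent bonds have total length below $b+1.125<2.234$. Each block of two bonds therefore carries a force above $0.00357$. Thus $\sigma>0.22574$, and all bonds exceed $1.079$ by \eqref{low}.

The first bond belongs to only one block of each size, so
\[
\sigma\le g(b)+(\zeta(7)-1)\,1.079^{-7}<0.2291 .
\]
An inner bond belongs to two blocks of two bonds. Hence $g(r_i)<0.2291-0.00714<0.222$, and $r_i\notin[1.094,1.125]$.
\end{proof}

\subsection{Instability of the asymmetric structures}

Let $R(r_1,\dots,r_n)=(r_n,\dots,r_1)$ be the inversion.

\begin{lemma}\label{sym}
Every $r\in\mathcal U$ satisfies $Rr=r$ and has no long bonds.
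\end{lemma}

\begin{proof}
The second claim follows from the first and Lemmas~\ref{onelong} and~\ref{inner}. Suppose that $w=r-Rr\ne0$. We shall construct a negative direction of $H=H(r)$ in $V$.

Put $\rho(t)=Rr+tw$ for $0\le t\le1$. Both ends of this segment are equilibria with the same tension, so the Hessian averaged over it satisfies $\bar Hw=0$. This is impossible if $r\in B_\emptyset$. By Lemma~\ref{inner}, on the whole segment all bonds therefore exceed $1.079$, and the inner ones are below $1.094$.

We may assume that $x=r_1\ge y=r_n$. Put $\delta=x-y$, and let $w_{\rm in}$ be the inner part of $w$. The inner rows of $\bar Hw=0$ give $0.284\|w_{\rm in}\|\le0.067\|w\|$. Since $\|w\|^2=2\delta^2+\|w_{\rm in}\|^2$, we get
\begin{equation}\label{win}
\|w_{\rm in}\|^2\le0.12\,\delta^2,\qquad\delta>0 .
\end{equation}
Also $g'(x)\le0.067$, since otherwise $\bar H$ would be positive definite. Bonds $2,3,4$ are inner bonds. The vector $z=e_1-\frac13(e_2+e_3+e_4)$ lies in $V$, and
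\begin{equation}\label{zz}
H[z,z]\le g'(x)+\tfrac13g'(1.079)<0.3 .
\end{equation}

For a fixed $u$, let $\psi(t)=\nabla E(\rho(t))\cdot u$. Then $\psi(0)=\psi(1)$, and integration by parts gives $\psi'(1)=\int_0^1t\psi''\,dt$. For $u=z$ this reads
\[
H[w,z]=\sum_Iw_I^2z_I\int_0^1t\,g''(\rho_I(t))\,dt .
\]
We estimate three groups of terms.
\begin{itemize}
\item Since $g''$ is concave and increasing on $[y,x]$, Jensen's inequality bounds the term $I=\{1\}$ by $\frac12\delta^2g''\big((y+2x)/3\big)$. Here $y<b$ and $x<1.125$, so $(y+2x)/3<1.12$. This term is below $-6.52\,\delta^2$.
\item The single bonds $2,3,4$ contribute at most $\frac13\cdot\frac{30}2\|w_{\rm in}\|^2\le0.6\,\delta^2$.
\item For $|I|\ge2$ we have $z_I\le1$ and $w_I^2\le\frac12|I|^2\sum_{i\in I}w_i^2$. These blocks contribute at most $\frac14\cdot0.49\|w\|^2<0.26\,\delta^2$.
\end{itemize}
Therefore
\begin{equation}\label{wz}
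H[w,z]<-5.6\,\delta^2 .
\end{equation}

For $u=w$ we also have $\psi'(0)=\psi'(1)$, because $E(\rho(t))=E(\rho(1-t))$. Two integrations by parts give $2\psi'(1)=\int_0^1t(1-t)\psi'''\,dt$, that is,
\[
H[w,w]=\frac12\sum_Iw_I^4\int_0^1t(1-t)\,g'''(\rho_I(t))\,dt .
\]
The terms with $|I|\ge2$ are nonpositive. For single bonds, $g'''<574$. By \eqref{win},
\begin{equation}\label{ww}
H[w,w]\le\tfrac{574}{12}\,(2+0.12^2)\,\delta^4<97\,\delta^4 .
\end{equation}
Finally, take $u=w+18\,\delta^2z\in V$. From \eqref{zz}--\eqref{ww},
\[
H[u,u]<(97-201.6+97.2)\,\delta^4<0,
\]
which contradicts semistability.
\end{proof}

\subsection{The branch of symmetric structures}

\begin{lemma}\label{arc}
The set $\mathcal U$ is a single smooth arc from $r^0$ to a marginal equilibrium $r^*$. All its other points are stable. Along the arc, the length increases strictly from $L_0$ to a value $\Lambda_*$ with
\begin{equation}\label{Lstar}
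2.208+1.079\,(n-2)<\Lambda_*<2b+1.094\,(n-2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of symmetric equilibria with end bonds in $(0.997,b)$ and inner bonds in $(0.997,1.094)$. By Lemmas~\ref{inner} and~\ref{sym}, $\mathcal U\subset\Sigma$. A limit of points of $\mathcal U$ is semistable, has $\sigma\ge0$, and has all bonds at most $b$. So $\mathcal U$ is compact.

{\it Step 1. The set $\Sigma$ is a smooth curve, with local parameter $x=r_1=r_n$.} Apply the implicit function theorem in the class of symmetric configurations. We must show that $Hv=\lambda\one$ with $v_1=v_n=0$ has only the zero solution. The inner block $A$ satisfies \eqref{M}, and the inner rows give $v_{\rm in}=\lambda A^{-1}\one$. The first row becomes
\[
\lambda\Big(1+\sum_{1<i<n}K_{1i}(A^{-1}\one)_i\Big)=0,
\]
so $\lambda=0$ and $v=0$.

From now on let $v=dr/dx$, so that $v_1=v_n=1$ and $Hv=(d\sigma/dx)\one$. At a stable point $dL/dx\ne0$, since otherwise $v\in V$ and $H[v,v]=0$.

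{\it Step 2. Stability can only be lost as $x$ increases.} Let $r\in\mathcal U$ be marginal. Then $H$ is not positive definite, so $r\notin B_\emptyset$, and all bonds exceed $1.079$ by Lemma~\ref{inner}. For the same reason $0<g'(x)\le0.067$. This gives $x>1.104$, so the length of $r$ obeys \eqref{Lstar}.

Subtracting the first row of $Hv=(d\sigma/dx)\one$ from an inner row gives
\[
g'(r_i)v_i=g'(x)+(Kv)_i-(Kv)_1 .
\]
Hence $0.284|v_i|\le3\cdot0.067\max_k|v_k|$, and so $\max_k|v_k|=1$.

Let $u\in V$ be any unit vector with $H[u,u]=0$. Then $0\ge0.284\|u_{\rm in}\|^2-0.067$, so $\|u_{\rm in}\|^2<\frac14$. By \eqref{sums} and \eqref{num},
\[
\frac d{dx}H[u,u]=\sum_Ig''(r_I)\,u_I^2v_I\le-16.5\cdot\tfrac34+30\cdot\tfrac14+0.49<0 .
\]
Thus $dH/dx$ is negative definite on the null space of $H|_V$. The nearby points of $\Sigma$ are stable for smaller $x$ and unstable for larger $x$.

{\it Step 3. Continuation.} The point $r^0$ is stable, and there $dr/d\sigma=H^{-1}\one>0$. Follow $\Sigma$ from $r^0$ with increasing $x$. While the points are stable, $L$ increases by Step~1, so $\sigma>0$ and we remain in $\mathcal U$. Since $\mathcal U$ is a compact subset of $\Sigma$, we reach a first marginal point $r^*$.

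Conversely, start at any $r\in\mathcal U$ with $\sigma>0$ and decrease $x$. The points we meet at first are stable, by continuity or by Step~2. While $\sigma\ge0$, we cannot then arrive at a marginal point, because its neighbors with larger $x$ are unstable. By compactness, the continuation proceeds until $\sigma=0$, that is, until $r^0$. Hence $r$ lies on the arc from $r^0$ to $r^*$.
\end{proof}

We define $\eta_*=\Lambda_*/L_0-1$.

\section{Some properties of the stable structures}\label{S6}

\subsection{Coexistence of $N$ energy minima}\label{S61}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{comp}, \ref{gap}, \ref{fold} and~\ref{arc} list all semistable equilibria with $\eta>0$. They are the stable structures named in the theorem, and the marginal ones at $\eta_j$ and $\eta_*$.

The marginal ones are not local minima. Indeed, at each length there are finitely many semistable equilibria, so every local minimum is strict. Near a strict local minimum there is a local minimum for every sufficiently close length. But the list contains no equilibrium near $r^*$ for $\eta>\eta_*$, and none near $r^{\{j\}}(\sigma_j)$ for $\eta<\eta_j$.

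Consider the point $\sigma^c$ of the branch $r^{\{j\}}$, where $r_j=c$. There all bonds exceed $1.04$, so $\sigma^c<g(c)+0.0132<g(1.055)$. Hence the short bonds are below $1.055$ for all $\sigma\le\sigma^c$. For $n\ge5$ this yields
\[
\Lambda_j<c+1.055\,(n-1)<2.208+1.079\,(n-2)<\Lambda_* ,
\]
that is, $\eta_j<\eta_*$. The bounds on $\eta_*$ follow from $1.079n<\Lambda_*<1.1n$ and $0.997n<L_0<n$.

It remains to let $N\to\infty$. Fix $0<\sigma<g(c)$ and let $r=r^{\{j\}}(\sigma)$. Then $r_j>c$, so $\Lambda_j\le L_{\{j\}}(\sigma)$. By \eqref{tail}, $r_j$ is bounded independently of $N$ and $j$. Let $\rho\in B_\emptyset$ be obtained from $r$ by replacing $r_j$ with $r_j^0$. We have $\rho\ge r^0$ by Lemma~\ref{comp}. Integrating the Hessian from $r^0$ to $\rho$ gives the first of the inequalities
\[
\mu\sum_{i\ne j}(r_i-r_i^0)\le\sum_{i\ne j}\partial_iE(\rho)\le n\sigma+\sum_{k=2}^nk^2g(0.997k)=n\sigma+o(n).
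\]
The second holds because only the blocks containing $j$ differ in $\rho$ and $r$. Thus $\limsup_{N\to\infty}\max_j\eta_j\le\sigma/(0.997\mu)$, and $\sigma$ can be arbitrarily small.
\end{proof}

\subsection{Dependence of the energy on the position of the long bond}

With nearest-neighbor interactions, all positions of the long bond have the same energy. The long-range terms remove this degeneracy. Let $E_j(L)$ be the energy of the $j$-th stable bi-structure, and let $G_j(\sigma)$ be the value of $E-\sigma L$ at $r^{\{j\}}(\sigma)$.

\begin{theorem}\label{order}
At every positive strain, a global minimum of $E$ either has no long bond or has its long bond at an end of the chain. For $2\le j\le N/2$, we have $G_{j-1}(\sigma)<G_j(\sigma)$ for $0<\sigma\le\sigma_0$, and $E_{j-1}(L)<E_j(L)$ for all sufficiently large $L$.
\end{theorem}

\begin{proof}
We use the two-point rearrangement, a classical tool of symmetrization theory~\cite{BT}. Let $2\le j\le N/2$, and let $r$ be any configuration with all bonds at least $0.997$ and $r_j>r_{j-1}$. Put $i'=2j-1-i$. For $1\le i<j$ define
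\[
\tilde r_i=\max(r_i,r_{i'}),\qquad\tilde r_{i'}=\min(r_i,r_{i'}),
\]
and leave the bonds $2j-1,\dots,n$ unchanged. The length is preserved. We claim that
\begin{equation}\label{pol}
E(\tilde r)<E(r).
\end{equation}

The terms with $|I|=1$ are only permuted. For the other terms, $\varphi$ is concave and strictly increasing on the relevant range.

First, pair each block $I\subset\{1,\dots,2j-2\}$ with its mirror image $I'$, taking $I$ to be the right one of the two. The set $I\setminus I'$ contains only indices $i\ge j$. Hence $\tilde r_I\le\min(r_I,r_{I'})$, while $\tilde r_I+\tilde r_{I'}=r_I+r_{I'}$. By concavity, the energy of the pair does not increase.

Every remaining block contains $i'$ whenever it contains an index $i<j$, so $\tilde r_I\le r_I$. For $I=\{j,\dots,n\}$ the inequality is strict. This proves \eqref{pol}. Together with the inversion symmetry and Theorem~\ref{main}, it gives the first statement.

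On $B_{\{j\}}$, the function $G=E-\sigma L$ is convex in the short bonds and concave in the long one. Let $\rho$ be $r^{\{j\}}(\sigma)$ with its long bond given the length of the long bond of $r^{\{j-1\}}(\sigma)$. Then $\tilde\rho\in B_{\{j-1\}}$, and
\[
G_{j-1}(\sigma)\le G(\tilde\rho)<G(\rho)\le G_j(\sigma),
\]
by convexity, \eqref{pol} and concavity, respectively.

Finally, $G_j'=-L_{\{j\}}$. By Lemma~\ref{fold}, for $L>\Lambda_j$,
\[
E_j(L)=\min_{0<\sigma\le\sigma_j}\big(G_j(\sigma)+\sigma L\big).
\]
The minimizing $\sigma$ tends to zero as $L\to\infty$. Once it is below $\sigma_{j-1}$, it can be used in the formula for $E_{j-1}(L)$, which gives $E_{j-1}(L)<E_j(L)$.
\end{proof}

For even $N$, the bi-structure with a central long bond, which is the one considered in~\cite{CL}, is thus never the ground state. At large strains it has the highest energy of all local minima.

\section{Structures with two or more long bonds}\label{S7}

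Such structures exist by Theorem~\ref{enum}, and they are unstable by Lemma~\ref{onelong}. For $0<\sigma\le\sigma_0$, a structure with $k$ long bonds has index $k-1$ or $k$. This is the count conjectured in~\cite{RKD} for the nearest-neighbor chain. At large strains we obtain an exact census.

\begin{theorem}\label{census}
For fixed $N$ and all sufficiently large $L$, the chain has exactly $2^{N-1}-1$ equilibria. For $1\le k\le N-1$, exactly $\binom{N-1}k$ of them have $k$ long bonds. These are nondegenerate and have index $k-1$.
\end{theorem}

\begin{proof}
The force equations are rational, so each $L_S$ is a smooth semialgebraic function of $\sigma$. Its derivative therefore has a constant sign on some interval $(0,\varepsilon)$. For $S\ne\emptyset$ this sign is negative, because $L_S\to\infty$ as $\sigma\to0$. The function $L_\emptyset$ is bounded. The equilibria with $\sigma\ge\varepsilon$ or $\sigma\le0$ have bounded length, by \eqref{tail} and Lemma~\ref{comp}. The claim now follows from Theorem~\ref{enum}.
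\end{proof}

The second bi-structure of~\cite{CL} corresponds to odd $N$ and $S=\{n/2,\,n/2+1\}$. By uniqueness, $r^S$ is symmetric, so $H|_V$ splits into a symmetric and an antisymmetric part. The displacement of the central atom is an antisymmetric negative direction. Wherever $L_S'<0$, the index is one and the symmetric part is positive definite. This bi-structure is then a minimum among symmetric configurations, but a saddle of the full energy. A descent method that preserves the inversion symmetry cannot detect its instability.

\section{Bi-structures in the chains with other pair potentials}\label{S8}

Let $\varphi$ now be a smooth pair potential, with $g=\varphi'$, acting between all pairs of atoms. Suppose that there are numbers $a<1<b<2a$ with the following properties, in which all series are assumed to converge.
\begin{itemize}
\item[(a)] We have $g(1)=0$ and $g(\infty)=0$. Also $g'>0$ on $[a,b)$, $g'<0$ on $(b,\infty)$, and $g''$ is positive and decreasing on $[2a,\infty)$.
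\item[(b)] We have $\sum_{k\ge1}kg(ka)<0$, and for $a\le r\le1$,
\[
g'(r)>\sum_{k\ge2}k^2|g'(ka)|,\qquad -g''(r)>\sum_{k\ge2}k^3g''(ka).
\]
\item[(c)] As $\ell\to\infty$, $\big(\sum_{k\ge1}k^2|g'(\ell+ka)|\big)^2=o(|g'(\ell)|)$.
\end{itemize}
We consider configurations in which all bonds exceed $a$. A bond is again called long if it is at least $b$.

\begin{theorem}\label{univ}
Under {\rm(a)--(c)} there are $\bar\eta>0$ and $\bar N$, depending only on the potential, with the following property. For $N\ge\bar N$ there are critical strains $\eta_j>0$ such that the local minima at a strain $0<\eta<\bar\eta$ are exactly one structure without long bonds and, for each $j$ with $\eta>\eta_j$, one bi-structure whose only long bond is $r_j$. Each bi-structure is born in a nondegenerate fold, and $\max_j\eta_j\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
By continuity, the inequalities in (b) hold on $[a,s]$ for some $s\in(1,b)$, with a margin $\mu>0$. Let $s'>b$ solve $g(s')=g(s)$, and fix $0<\sigma_0<g(s)$. Replace $0.997$, $1.094$, $1.125$ by $a$, $s$, $s'$. The series in (b) replace the bounds \eqref{sums}. For a long bond $\ell$, the sum $T(\ell)=\sum_{k\ge0}(k+1)g(\ell+ka)$ replaces \eqref{tail}, and it tends to zero by dominated convergence. The proofs of Lemma~\ref{onelong}, Theorem~\ref{enum} and Lemma~\ref{comp} then apply without change. The case $m<b/2$ does not arise.

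On $B_\emptyset$ the eigenvalues of $H$ lie in $(0,g'(a)]$, so $L_\emptyset'=\one\cdot H^{-1}\one\ge n/g'(a)$. By Lemma~\ref{comp} and $L_0<n$, an equilibrium with $\sigma\ge\sigma_0$ has strain at least $\bar\eta=\sigma_0/g'(a)$. For $0<\eta<\bar\eta$, all equilibria therefore lie on the branches $r^S$. The branch $S=\emptyset$ gives exactly one minimum, and the branches with $|S|\ge2$ give none.

For $S=\{j\}$, choose $c>\max(s',2a)$, independently of $N$, such that $T(\ell)<\sigma_0$ and \eqref{small} hold for all $\ell\ge c$. This is possible by (c), since $\bar\gamma\le2\sum_{k\ge1}k^2|g'(\ell+ka)|$. The test vector $(n-1)e_j-\sum_{i\ne j}e_i$ shows that semistability requires
\[
(n-1)\,|g'(\ell)|\le g'(a).
\]
For large $N$ this excludes $\ell\in[s',c]$, and so replaces Lemma~\ref{gap}.

The four steps of Lemma~\ref{fold} now apply with this $c$. In Step~3 we use $g''>0$ on $[c,\infty)$ and the last inequality in (b). The arguments of Sec.~\ref{S61} show that $\max_j\eta_j\to0$ and that the fold points are not minima. In the former, $\sum_{k=2}^nk^2g(ka)=o(n)$ follows from the convergence of $\sum kg(ka)$.
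\end{proof}

{\it Mie potentials.} Let $g=r^{-q-1}-r^{-p-1}$ with $q\ge5$ and $p\ge q+1$, and take $a=1/\zeta(q)>0.96$. The zeros of $g'$, $g''$ and $g'''$ lie between $1$ and $\exp(\frac16+\frac17+\frac18)<2a$, which gives (a). The first condition in (b) reads $a^{p-q}<\zeta(p)/\zeta(q)$, and it holds because $a^{p-q}\le a$. On $[a,1]$ we have $g'\ge1$ and $-g''\ge2(q+2)$. Since $(q+3)(\zeta(q)-1)<0.3$, the other two series in (b) are below $0.3e^{0.3}$ and $0.3e^{0.3}(q+2)$. The left side of (c) is $O(\ell^{2-2q})=o(\ell^{-q-2})$. By the analog of \eqref{Gamma}, the restriction $r_i>a$ holds automatically under tension.

{\it Morse potentials.} Let $g=e^{-\alpha(r-1)}-e^{-2\alpha(r-1)}$ with $\alpha\ge4$, and take $a=1-0.1/\alpha$. The zeros of $g'$, $g''$ and $g'''$ are at most $1+(\ln8)/\alpha<2a$, which gives (a). We have $g(a)<-0.11$, and on $[a,1]$ we have $g'\ge\alpha$ and $-g''\ge3\alpha^2$. Together with $\sum_{k\ge2}k^3e^{-\alpha(ka-1)}<0.2$, this gives (b). Condition (c) follows from the exponential decay.

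\section{Further remarks and conclusion}\label{S9}

For the L-J chain with all pair interactions and $N\ge6$, the structures of Theorem~\ref{main} are the only stable ones. None of them has a bond between $b$ and $c$. No continuous path of minima therefore leads from the unbroken chain to a bi-structure, and the transition is abrupt. Since $\eta_j<\eta_*$, it also shows hysteresis. By Theorem~\ref{univ}, the same bi-structures are born in the same way for a wide class of pair potentials.

\subsection{Short chains}

Some lower bound on $N$ is necessary. For $N=3$, the energy at fixed length is $\varphi(L/2+t)+\varphi(L/2-t)+\varphi(L)$. Since $g'''(b)>0$, the long bond grows continuously out of the symmetric state at $L=2b$, and the bifurcation is soft. The cases $N=4$ and $N=5$ are not covered by our estimates.

\subsection{The scope of the results}

As in the L-J model of~\cite{CL}, the atoms move only along the axis of the chain. The theorems concern pair potentials and make no claim about the DFT energies of carbon or boron. Section~\ref{S7} does suggest that the DFT structures with two long bonds should be tested against a displacement of the central atom.

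Two questions remain open within the L-J model. The force equation for the first bond shows that $\sigma<0.233$ in every equilibrium, and we have not counted the unstable equilibria in the window $0.222<\sigma<0.233$. We also expect, in view of Theorem~\ref{order}, that $\eta_j$ increases from the ends of the chain to its center, but we have not proved this.

\end{document}
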